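\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\SC}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Averaging principle for slow-fast reaction-diffusion systems\\ with measurable coefficients and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider slow-fast systems of stochastic reaction-diffusion equations with Dirichlet boundary conditions, in any space dimension. As a function of the slow variable, the slow reaction term is only required to be measurable, locally bounded and continuous at zero. The fast equation need not be contractive. We prove that, if both noises act on the first eigenfunction of the Laplacian, the averaged equation has a unique strong solution and the slow motions converge to it in probability. One Brownian motion in each equation is enough. In the slow equation the eigenfunction can be replaced by any $C^2$ profile comparable to the distance from the boundary, and for nonnegative noise of rank one this condition is also necessary.
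\end{abstract}

\section{Introduction}

This paper deals with the averaging principle for reaction-diffusion systems in which the slow reaction term is rough and the noise may be very degenerate. On a bounded smooth domain $\Om\subset\R^d$, with $d\ge1$ arbitrary, we consider
\begin{equation}\label{sys}
\begin{cases}
du_\ep=[Au_\ep+F_1(t,u_\ep,v_\ep)]\,dt+Q_1\,dW^1_t, & u_\ep(0)=u_0,\\[6pt]
dv_\ep=\dfrac1\ep\,[Av_\ep+F_2(u_\ep,v_\ep)]\,dt+\dfrac1{\sqrt\ep}\,Q_2\,dW^2_t, & v_\ep(0)=v_0.
\end{cases}
\end{equation}
Here $A$ is the Dirichlet Laplacian, $W^1$ and $W^2$ are independent cylindrical Wiener processes in $L^2(\Om)$, and
\[
F_1(t,x,y)(\xi)=b(t,\xi,x(\xi),y(\xi)),\qquad F_2(x,y)(\xi)=g(\xi,x(\xi),y(\xi)).
\]
If $\mu^x$ is the invariant measure of the fast equation with the slow component frozen at $x$, the averaged equation is
\begin{equation}\label{avg}
d\bar u=[A\bar u+\bar F(t,\bar u)]\,dt+Q_1\,dW^1_t,\quad \bar u(0)=u_0,\qquad \bar F(t,x)=\int F_1(t,x,y)\,\mu^x(dy).
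\end{equation}

The classical results \cite{CF,C09,C11} rest on two conditions. A Lipschitz-type condition on $b$ makes \eqref{avg} well posed, and strict dissipativity makes the fast equation contractive. Cerrai and Zhu \cite{CZ} removed the first one. For continuous $b$ of polynomial growth, they proved that the laws of $u_\ep$ are tight and that each limit point is a martingale solution of \eqref{avg}. Uniqueness was not expected at that level of generality, so it remained open whether $u_\ep$ converges at all.

We show that a minimal amount of noise replaces both conditions. Suppose that the ranges of $Q_1$ and $Q_2$ contain the first eigenfunction $e_1$ of $A$. Let $b(t,\xi,\sigma,\lambda)$ be measurable and of polynomial growth, continuous in $\lambda$, and continuous in $\sigma$ at the single point $\sigma=0$. Let $g$ be Lipschitz continuous and dissipative at infinity. Then \emph{equation \eqref{avg} has a unique strong solution, and any family of martingale solutions $u_\ep$ converges to it in probability, uniformly in space and time} (Theorem \ref{main}). For the diagonal noise of \cite{CZ}, the condition only says that the first eigenvalues of $Q_1$ and $Q_2$ are not zero.

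The condition on the slow noise is sharp. Suppose that this noise is $q(\xi)\,dB_t$, where $q\in C^2(\bar\Om)$ is nonnegative and vanishes on $\partial\Om$. Then uniqueness holds for all our reaction terms \emph{if and only if} $q$ is bounded below by a positive multiple of the distance from the boundary (Theorems \ref{main} and \ref{sharp}).

Earlier results of this kind use noise on infinitely many modes, with a lower bound on its spectrum. Sun, Xie and Xie \cite{SXX} proved strong averaging for bounded H\"older coefficients and a contractive fast equation, under a trace condition which for the Laplacian means $d=1$. R\"ockner, Xie and Yang \cite{RXY} obtained the rate $1/2$ without contractivity, for nondegenerate noise and coefficients that are twice differentiable in the slow variable. For a single equation, irregular reaction terms are well understood when $d=1$ and the noise is white \cite{GP,ABLM}. Equations with noise $(-A)^{-\gamma}dW$, $\gamma\geq 0$, are treated in \cite{DFPR,BOS,ABOS,ABGS}. These works allow nonlocal drifts, but the pathwise uniqueness result of \cite{ABGS}, for instance, needs $d\le7$ and, if $d\ge3$, a H\"older exponent larger than $1/3$. Regularization by a very irregular path which is constant in space is studied in \cite{CH}. To our knowledge, our result is new already for the single equation
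\[
du=[\Delta u+b(u)]\,dt+e_1\,dB_t,\qquad u|_{\partial\Om}=0,
\]
with $b$ bounded and continuous.

With such a noise, Girsanov's theorem cannot remove the drift. Comparison arguments do not apply to \eqref{avg} either, because $\bar F$ is nonlocal. The problem is also critical in two ways. The noise is Brownian in time, so that bounded measurable drifts are the endpoint case. Moreover, at distance $\rho$ from the boundary and over a time $\rho^2$, the noise and a bounded drift move the solution by the same amount $\rho^2$.

We represent the difference of two solutions by the Feynman--Kac formula, with a potential that is formally $\partial_\sigma b(u)$. The key step is a version of Davie's estimate \cite{Davie} along the Feynman--Kac path. It is proved by the It\^o--Tanaka trick \cite{Zv,FGP}, for an auxiliary equation which has the \emph{gradient} of the solution as a parameter. A John--Nirenberg argument (compare \cite{LeJN}) turns it into exponential bounds, and a Hardy-type supersolution sums these bounds up to the boundary. For the fast equation we combine order preservation with shifts of the noise, an idea used for ergodicity in \cite{BS}. Twice we freeze a process at dyadic distances in the past, in the spirit of \cite{FP,LeSSL}.

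The plan of the paper is as follows. Section 2 contains the notations and assumptions. In Section 3 we study the fast equation and the averaged coefficient, and state the main results. Section 4 proves a stability estimate for \eqref{avg} and deduces well-posedness. Section 5 is devoted to the averaging limit. Section 6 gives examples and proves the optimality of the condition on the noise. The Davie-type estimate is proved in Appendix A.

\section{Notations and assumptions}

We fix $T>0$ and a bounded connected open set $\Om\subset\R^d$ with smooth boundary, and set $\rho(\xi)=\operatorname{dist}(\xi,\partial\Om)$. We write $H=L^2(\Om)$. We denote by $E$ the space of continuous functions on $\bar\Om$ that vanish on $\partial\Om$, and by $\|\cdot\|$ the supremum norm. Throughout, $u_0,v_0\in E$.

Let $S(t)$ be the semigroup generated by $A$, let $\alpha_1>0$ be the first eigenvalue of $-A$, and let $e_1>0$ be the corresponding eigenfunction, normalized in $H$. By Hopf's lemma, $e_1$ is comparable to $\rho$ and $e_1+|\nabla e_1|$ is bounded away from zero. We set
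\[
[x]_r=\Big(\int_\Om|x/e_1|^r e_1^2\,d\xi\Big)^{1/r},\qquad [x]_\infty=\sup_\Om|x|/e_1,\qquad p=2(d+2).
\]
For $t$ in a bounded interval, $\|\nabla S(t)x\|\le Ct^{-1/2}\|x\|$, and the kernel of $S(t)$ is at most $Ct^{-(d+2)/2}e_1(\xi)e_1(\xi')$ (see \cite{LSU,Dav}). Together with $S(t)e_1=e^{-\alpha_1t}e_1$ and H\"older's inequality, this gives
\begin{equation}\label{heat}
S(t)1\le C\min(1,e_1/\sqrt t),\qquad [S(t)x]_\infty\le Ct^{-\frac{d+2}{2r}}[x]_r .
\end{equation}
In addition, $S(t)1\le Ce^{-\alpha_1t}e_1$ for all $t\ge1$. The operator
\[
\SC\beta(t)=\int_0^tS(t-s)\beta(s)\,ds
\]
maps $L^r((0,T)\times\Om)$ into the parabolic Sobolev space $W^{1,2}_r$, for $1<r<\infty$ (see \cite{LSU}). In particular, it is compact from $L^p((0,T)\times\Om)$ into $C([0,T];E)$.

\begin{Hypothesis}\label{h1}
The operators $Q_1,Q_2$ are bounded in $H$, and for $i=1,2$ the following holds.
\begin{enumerate}
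\item The process $W_{A,i}(t)=\int_0^tS(t-s)Q_i\,dW^i_s$ has continuous paths in $E$.
\item The range of $Q_i$ contains a function $q_i\in C^2(\bar\Om)$ with $C^{-1}\rho\le q_i\le C\rho$. Moreover, $|\Delta q_2|\le C\rho$.
\end{enumerate}
\end{Hypothesis}

After rescaling $q_i$, we have $q_i=Q_ik_i$ for a unit vector $k_i\in H$. The Brownian motion $B^i=\langle W^i,k_i\rangle$ is independent of $W^{i,\perp}=W^i-k_iB^i$, and
\begin{equation}\label{split}
W_{A,i}=q_iB^i+\SC(B^i\Delta q_i)+Z_i,
\end{equation}
where $Z_i$ is continuous in $E$ and depends only on $W^{i,\perp}$.

\begin{Hypothesis}\label{h2}
The function $b:[0,T]\times\Om\times\R^2\to\R$ is Borel, and continuous in its last variable. There is $m\ge1$ such that, for every $R>0$,
\[
\sup_{t,\,\xi,\,|\sigma|\le R}|b(t,\xi,\sigma,\lambda)|\le C_R(1+|\lambda|^{m-1}),\qquad
\lim_{\sigma\to0}\ \sup_{t,\,\xi,\,|\lambda|\le R}|b(t,\xi,\sigma,\lambda)-b(t,\xi,0,\lambda)|=0 .
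\]
\end{Hypothesis}

\begin{Hypothesis}\label{h3}
The function $g:\bar\Om\times\R^2\to\R$ is continuous, and $g(\xi,\cdot)$ is Lipschitz continuous with a constant $L$ independent of $\xi$. There are $M\ge0$ and $\ell\in[0,\alpha_1)$ such that
\[
g(\xi,\sigma,\lambda_1)-g(\xi,\sigma,\lambda_2)\le M+\ell(\lambda_1-\lambda_2),\qquad\lambda_1\ge\lambda_2 .
\]
\end{Hypothesis}

No smallness of $L$ is required. The usual strict dissipativity is the case $M=0$.

Since $b$ may grow arbitrarily in $\sigma$, solutions come with a lifetime $\zeta\in(0,T]\cup\{\infty\}$. They are adapted processes, continuous in $E$, which satisfy the mild form of the equation on $[0,T]\cap[0,\zeta)$, and whose slow component is unbounded as $t\uparrow\zeta$ if $\zeta\le T$. For a martingale solution, the stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ and the Wiener processes are part of the solution.

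We say that a process $u$ \emph{has drift $\beta$ on $[0,\tau]$} if $\tau\le T$ is a stopping time, $\beta$ is a progressively measurable random field, and $u=S(\cdot)u_0+W_{A,1}+\SC\beta$ on $[0,\tau]$. By \eqref{split}, in this case
\begin{equation}\label{dec}
u=z+q_1B^1+\psi,\qquad z=S(\cdot)u_0+Z_1,\qquad\psi=\SC\big((\beta+B^1\Delta q_1)1_{[0,\tau]}\big),
\end{equation}
and we use this formula to extend $u$ beyond $\tau$. In the filtration $\G_t=\mathcal F_t\vee\sigma(W^{1,\perp})$, the process $B^1$ is still a Brownian motion, and $z$ is $\G_0$-measurable.

\section{Preliminaries and statement of the main results}

\subsection{The fast equation with frozen slow variable}

In this subsection we omit the index $2$ from $q$, $B$, $W^\perp$ and $W_A$. For $x,y\in E$, let $v^{x,y}$ be the solution of
\[
dv=[Av+F_2(x,v)]\,dt+Q_2\,dW^2_t,\qquad v(0)=y,
\]
and let $P^x_t$ be its semigroup. The equation is solved pathwise.

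The difference $w$ of two solutions satisfies a linear equation $\partial_tw=\Delta w+cw+f$ with $|c|\le L$. By the Feynman--Kac formula, $w$ is increasing in $w(0)$ and $f$. When these are nonnegative, $w$ lies between $e^{-Lt}w^0$ and $e^{Lt}w^0$, where $w^0$ is the solution with $c=0$. Hence $v^{x,y}$ is increasing in $y$. Setting $\delta(x,x')=\min([x-x']_p,\|x-x'\|)$, we also get from \eqref{heat}
\begin{equation}\label{short}
\begin{aligned}
\sup_{t\le1}\,[v^{x,y}(t)-v^{x',y'}(t)]_\infty&\le C\big([y-y']_\infty+\delta(x,x')\big),\\
[v^{x,y}(1)-v^{x,y'}(1)]_\infty&\le C[y-y']_1 .
\end{aligned}
\end{equation}
By Hypothesis \ref{h3}, we can also write $g(\xi,\sigma,\lambda+w)-g(\xi,\sigma,\lambda)=cw+f$ with $-L\le c\le\ell$ and $|f|\le M$. With $\omega=\alpha_1-\ell$, this yields
\begin{equation}\label{large}
[v^{x,y}(t)-v^{x,y'}(t)]_\infty\le e^{-\omega t}[y-y']_\infty+C_0 .
\end{equation}
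The same decomposition, applied to $v^{x,y}-W_A$, gives
\begin{equation}\label{mom}
\|v^{x,y}(t)\|\le C\Big(\|y\|+\|F_2(x,0)\|+\sum_{k=1}^{\lceil t\rceil}e^{-\omega(t-k)/2}\,\Xi_k\Big),
\end{equation}
where $\Xi_k=1+\sup_{t\in[k-1,k]}\|W_A(t)-S(t-k+1)W_A(k-1)\|$. The $\Xi_k$ are i.i.d., and they have all moments by Fernique's theorem. Estimate \eqref{mom} remains true if $x$ depends on time, with $\|F_2(x,0)\|$ replaced by its supremum over $[0,t]$.

\begin{Lemma}\label{mix}
There are $C,\gamma>0$ such that, for all $x,y,y'\in E$ and $t\ge0$,
\[
\E\,[v^{x,y}(t)-v^{x,y'}(t)]_\infty\le Ce^{-\gamma t}[y-y']_\infty .
\]
\end{Lemma}

\begin{proof}
Let $\varphi_t(y)=\E\langle v^{x,y}(t),e_1\rangle$, which is increasing in $y$, and let
\[
\osc_r\varphi=\sup_y\,\big(\varphi(y+re_1)-\varphi(y)\big).
\]
This quantity is subadditive in $r$, and $\osc_r\varphi_t\le re^{Lt}$. Given $t_0\ge1$, denote by $v[a]$ the value of $v^{x,y}(t_0)$ when $B_t$ is replaced by $B_t+a(t-t_0+1)_+$. Since $q$ is comparable to $e_1$, there are $c_0,c_1>0$, independent of $x$, $y$ and $t_0$, such that
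\begin{equation}\label{shift}
c_0(a'-a)e_1\le v[a']-v[a]\le c_1(a'-a)e_1,\qquad a\le a'.
\end{equation}

\emph{Step 1.} Let $a_0=\max(1,(C_0+1)/c_0)$ and $r=2a_0c_1$, and choose $t_0$ with $re^{-\omega t_0}\le1$. By \eqref{large} and \eqref{shift}, $v^{x,y+re_1}(t_0)\le v[a_0]$. Put $o=\osc_r\varphi_t$ and
\[
I_1=\varphi_t(v[a_0])-\varphi_t(v[0]),\qquad I_2=\varphi_t(v[2a_0])-\varphi_t(v[a_0]).
\]
Then $I_1,I_2\ge0$ and $I_1+I_2\le o$. Since $I_2$ is obtained from $I_1$ by a shift of $B$, the Cameron--Martin theorem gives
\[
(\E I_1)^2\le e^{a_0^2}\,\E I_2^2\le e^{a_0^2}\,o\,(o-\E I_1).
\]
Therefore $\varphi_{t+t_0}(y+re_1)-\varphi_{t+t_0}(y)\le\E I_1\le\theta o$, with $\theta<1$ depending only on $a_0$. By iteration, $\osc_r\varphi_t\le Ce^{-\gamma t}$.

\emph{Step 2.} Now take $t_0=1$. By \eqref{short} and \eqref{shift}, $v^{x,y+\delta e_1}(1)\le v[C\delta]$. Condition on $W^\perp$ and on the bridge $B_s-sB_1$, $s\le 1$. Then $\varphi_t(v[a])=\phi(B_1+a)$, where $\phi$ is continuous and increasing, and grows by at most $\osc_r\varphi_t$ on each unit interval. For $0\le a\le1$,
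\[
\E\,\big(\phi(B_1+a)-\phi(B_1)\big)=\int_\R\PP(n-a<B_1\le n)\,d\phi(n)\le Ca\osc_r\varphi_t .
\]
Hence $\osc_\delta\varphi_{t+1}\le C\delta e^{-\gamma t}$ for small $\delta$, and by subadditivity for all $\delta$.

If $\delta=[y-y']_\infty$, both solutions lie between $v^{x,y-\delta e_1}$ and $v^{x,y+\delta e_1}$. So $\E[v^{x,y}(t)-v^{x,y'}(t)]_1\le\osc_{2\delta}\varphi_t$, and \eqref{short} concludes the proof.
\end{proof}

By Lemma \ref{mix} and \eqref{short}, $\E\|v^{x,y}(t)-v^{x,y'}(t)\|\le Ce^{-\gamma t}\|y-y'\|$. Thus $P^x_t$ is a strict contraction in the $1$-Wasserstein distance for large $t$, and it has a unique invariant measure $\mu^x$ on $E$. Using also \eqref{mom}, for $r>0$ and for Lipschitz $\varphi$ we obtain
\begin{equation}\label{erg}
\begin{gathered}
\int_E\|y\|^r\mu^x(dy)\le C_r\big(1+\|F_2(x,0)\|^r\big),\\
|P^x_t\varphi(y)-\mu^x(\varphi)|\le C[\varphi]_{\rm Lip}\,e^{-\gamma t}(1+\|x\|+\|y\|).
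\end{gathered}
\end{equation}

Let $\mu^x_\xi$ be the law of $y(\xi)$ under $\mu^x$. Let $\CC$ be the separable Banach space of continuous functions $\varphi$ on $\R$ which are $o(|\lambda|^m)$ at infinity, with norm $\|\varphi\|_\CC=\sup_\lambda|\varphi(\lambda)|/(1+|\lambda|^m)$. The next lemma says that $\mu^x_\xi$ is Lipschitz in $x$ in a weighted total variation norm, uniformly up to the boundary.

\begin{Lemma}\label{tv}
Let $\|x\|,\|x'\|\le R$, $\xi\in\Om$ and $\varphi\in\CC$. Then $|\mu^x_\xi(\varphi)|\le C_R\|\varphi\|_\CC$, and
\[
|\mu^x_\xi(\varphi)-\mu^{x'}_\xi(\varphi)|\le C_R\|\varphi\|_\CC\,[x-x']_p,\qquad
|\mu^x_\xi(\varphi)-\mu^{x'}_\xi(\varphi)|\le C[\varphi]_{\rm Lip}\|x-x'\| .
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{erg}.

\emph{Step 1.} Let $D_n=v^{x,0}(n)-v^{x',0}(n)$ and $\delta=\delta(x,x')$. We switch from $x$ to $x'$ on one unit interval at a time. By \eqref{short} and Lemma \ref{mix},
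\[
\E\big([D_n]_\infty\,\big|\,\mathcal F_k\big)\le Ce^{-\gamma(n-k)}[D_k]_\infty+C\delta,\qquad k\le n .
\]
Taking $k=0$ gives $\E[D_n]_\infty\le C\delta$, and the last bound of the lemma follows as $n\to\infty$. Next, $[D_k]_\infty\le C([D_{k-1}]_\infty+\delta)$, and $\Xi_k$ is independent of $\mathcal F_{k-1}$. Hence $\E(\Xi_k^m[D_n]_\infty)\le C\delta$ for all $k\le n$. By \eqref{mom} and Jensen's inequality,
\begin{equation}\label{weighted}
\E\Big(\big(1+\|v^{x,0}(n)\|+\|v^{x',0}(n)\|\big)^m[D_n]_\infty\Big)\le C_R\,\delta .
\end{equation}

\emph{Step 2.} Let $\|\varphi\|_\CC=1$ and $\delta'=[y-y']_\infty+[x-x']_p$. We claim that
\begin{equation}\label{onestep}
\big|\E\varphi(v^{x,y}(1,\xi))-\E\varphi(v^{x',y'}(1,\xi))\big|\le C_R(1+\|y\|+\|y'\|)^m\,\delta'.
\end{equation}
Together with \eqref{weighted} and the Markov property, this proves the remaining bound as $n\to\infty$.

For $j\ge0$, let $h_j=2^{-j}$ and $s_j=1-h_j$. Let $v_j$ be the solution with data $x,y$ when $B$ is stopped at time $s_j$, and set
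\[
V_j=v_j(1,\xi)/q(\xi)+B_1-B_{s_j}.
\]
Define $v_j'$ and $V_j'$ in the same way from $x',y'$. Then $q(\xi)V_j\to v^{x,y}(1,\xi)$, and $|V_j-V_j'|\le C\delta'$ by \eqref{short}. With $\hat B_t=B_{t\wedge s_{j+1}}-B_{s_j}$, for $t\ge s_j$ we have
\[
(v_{j+1}-v_j)(t)=q\hat B_t+\int_{s_j}^tS(t-s)\big(\hat B_s\Delta q+F_2(x,v_{j+1})-F_2(x,v_j)\big)\,ds .
\]
Since $|\Delta q|\le Ce_1$, Gronwall's lemma in the norm $[\cdot]_\infty$ gives
\[
|V_{j+1}-V_j|\le Ch_j\sup_{[s_j,1]}|\hat B| .
\]
If we subtract the same identity for $v_j'$, the terms containing $\hat B$ cancel, and the remaining integrand is bounded by $C(\delta'e_1+|x-x'|)$. By \eqref{heat} with $r=p$,
\[
|V_{j+1}-V_j-V_{j+1}'+V_j'|\le Ch_j^{3/4}\delta' .
\]

Each of these four variables is the sum of $B_1-B_{s_{j+1}}$ and of a term, the four terms being jointly independent of this increment. The function $\varphi_j(a)=\E\varphi\big(q(\xi)(a+B_1-B_{s_{j+1}})\big)$ satisfies
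\[
|\varphi_j^{(i)}(a)|\le Ch_j^{-i/2}(1+|q(\xi)a|^m),\qquad i=1,2 .
\]
We apply to $\phi=\varphi_j$ the inequality
\[
\begin{aligned}
|\phi(a_1)-\phi(a_0)-\phi(a_1')+\phi(a_0')|\le{}&\sup|\phi'|\,|a_1-a_0-a_1'+a_0'|\\
&+\sup|\phi''|\,|a_1-a_0|\max_i|a_i-a_i'|,
\end{aligned}
\]
where the suprema are over the convex hull of the four points. On this set, $|q(\xi)a|$ is at most $C_R(1+\|y\|+\|y'\|+\sup_{[0,1]}\|W_A\|+\sup_{[0,1]}|B|)$. So the sequence $\E\varphi(q(\xi)V_j)-\E\varphi(q(\xi)V_j')$ has increments bounded by
\[
C_R(1+\|y\|+\|y'\|)^m\big(h_j^{1/4}+h_j^{1/2}\big)\delta' .
\]
Its first term is bounded by the right-hand side of \eqref{onestep}, by the same Gaussian smoothing. Summing over $j$ gives \eqref{onestep}.
\end{proof}

\subsection{The averaged coefficient and its approximation}

By Hypothesis \ref{h2}, for every $R>0$ the map
\[
\mathbf b^R(t,\xi,\sigma)=b(t,\xi,\sigma,\cdot)\,1_{\{|\sigma|\le R\}}
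\]
is bounded and Borel with values in $\CC$. It is continuous at $\sigma=0$, uniformly in $(t,\xi)$. Let $\Pi_R$ be the pointwise truncation at the levels $\pm R$, and set
\[
\bar F_R(t,x)(\xi)=\mu_\xi^{\Pi_Rx}\big(\mathbf b^R(t,\xi,x(\xi))\big).
\]
This coefficient is bounded, and it coincides with $\bar F(t,x)$ when $\|x\|\le R$.

We approximate $\mathbf b^R$ by simple functions with values in $C_c^\infty(\R)$, and then mollify. This gives bounded Lipschitz functions $b_n(t,\xi,\sigma,\lambda)$ such that
\[
k_n(t,\xi,\sigma)=\|\mathbf b^R(t,\xi,\sigma)-b_n(t,\xi,\sigma,\cdot)\|_\CC
\]
is uniformly bounded and tends to zero almost everywhere. Define $\bar F_{R,n}$ as $\bar F_R$, with $b_n$ in place of $\mathbf b^R$. By Lemma \ref{tv}, $\bar F_{R,n}$ is bounded uniformly in $n$, it is Lipschitz continuous from $[0,T]\times E$ into $L^\infty(\Om)$, and
\begin{equation}\label{approx}
|\bar F_R(t,x)-\bar F_{R,n}(t,x)|(\xi)\le C_R\,k_n(t,\xi,x(\xi)).
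\end{equation}

\begin{Lemma}\label{occ}
Let $k_n\ge0$ be any uniformly bounded Borel functions on $[0,T]\times\Om\times\R$ which tend to zero almost everywhere, and let $K>0$. Then
\[
\lim_{n\to\infty}\E\int_0^\tau\!\!\int_\Om k_n(t,\xi,u(t,\xi))\,d\xi\,dt=0,
\]
uniformly over all stochastic bases and all processes $u$ with drift $\beta$ on $[0,\tau]$ such that $\E\int_0^\tau\|\beta\|_H^2\,dt\le K$.
\end{Lemma}

\begin{proof}
In \eqref{dec} we have $\E\int_0^T\|\partial_t\psi\|_H^2\,dt\le C$. For almost every $\xi$, the process $B^1+\psi(\cdot,\xi)/q_1(\xi)$ is a $\G_t$-Brownian motion with drift $a=\partial_t\psi(\cdot,\xi)/q_1(\xi)$. We switch off this drift when $\int a^2dt$ reaches $N$. Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
\E\int_0^Tk_n(t,\xi,u)\,dt\le C\,\PP\Big(\int_0^Ta^2dt\ge N\Big)+e^{N/2}\Big(T\,\E\int_0^Tk_n^2(t,\xi,z+q_1B^1)\,dt\Big)^{1/2}.
\]
After integration in $\xi$, the first term is at most $C|\{\rho<\delta\}|+C/(N\delta^2)$, for any $\delta>0$. The integral of the second term tends to zero for fixed $N$, because $z(t,\xi)+q_1(\xi)B^1_t$ is a nondegenerate Gaussian variable whose law does not depend on the basis.
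\end{proof}

By \eqref{approx} and Lemma \ref{occ}, $\bar F_R$ is continuous in the following sense. If $u_j,u_j'$ are as in Lemma \ref{occ}, with the same $K$, then
\begin{equation}\label{cont}
\sup_{t\le\tau_j}\|u_j-u_j'\|\to0\ \text{in probability}\ \Longrightarrow\ \E\int_0^{\tau_j}\|\bar F_R(t,u_j)-\bar F_R(t,u_j')\|_{L^p}^p\,dt\to0 .
\end{equation}

\subsection{The main theorems}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1}, \ref{h2} and \ref{h3}.
\begin{enumerate}
\item Equation \eqref{avg} has a solution $\bar u$, with lifetime $\zeta$, which is adapted to the filtration of $W^1$. Pathwise uniqueness and uniqueness in law hold.
\item For each $\ep\in(0,1)$, let $(u_\ep,v_\ep)$ be any martingale solution of \eqref{sys}, with lifetime $\zeta_\ep$, and let $\bar u$ be driven by the same $W^1$. Then, for every $\delta>0$,
\[
\lim_{\ep\to0}\PP\Big(\{\zeta=\infty\}\cap\Big\{\zeta_\ep<\infty\ \text{ or }\ \sup_{t\le T}\|u_\ep(t)-\bar u(t)\|>\delta\Big\}\Big)=0 .
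\]
\item We have $\zeta=\infty$ almost surely if, for some $\kappa_1,\kappa_2>0$,
\[
b(t,\xi,\sigma+r,\lambda)\,\sigma\le C(1+\sigma^2+|\lambda|^{\kappa_1}+|r|^{\kappa_2}),\qquad|g(\xi,\sigma,0)|^{\kappa_1}\le C(1+\sigma^2).
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{sharp}
Let the slow noise be $q(\xi)\,dB_t$, where $q\in C^2(\bar\Om)$ vanishes on $\partial\Om$, and let $Q_2$ and $g$ be as above. Suppose that $q(\xi_0)=0$ and $\nabla q(\xi_0)=0$ at some point $\xi_0\in\bar\Om$. Then there is a bounded H\"older continuous $b$ for which \eqref{avg}, with $u_0=0$, has two strong solutions with different laws, and \eqref{sys} has solutions whose slow components do not converge in law. If $q\ge0$, such a point $\xi_0$ exists if and only if $\inf_\Om q/\rho=0$.
\end{Theorem}

\begin{Remark}
{\em As in \cite{CZ}, the martingale solutions of \eqref{sys} are taken as given; see \cite[Section 6 and Appendix A]{CZ} for their construction when $b$ is continuous. Their uniqueness is neither needed nor claimed. The growth conditions in part 3 are of the type used in \cite[Section 6]{CZ}. Unlike that paper, we restrict ourselves to the Laplacian and work in the space of continuous functions. We do not prove a rate of convergence, and we do not know whether the continuity of $b$ at $\sigma=0$ can be dropped.}
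\end{Remark}

\section{Well-posedness of the averaged equation}

In this section we write $q=q_1$ and $B=B^1$. The main point is that \eqref{avg} is as stable as an equation with Lipschitz coefficients.

\begin{Theorem}\label{stab}
Fix $R,K,\pi>0$. There are a constant $C$ and an event $\Omega_\pi$, determined by $W^1$ and of probability at least $1-\pi$, with the following property. If $u,u'$ have drifts $\beta,\beta'$ on $[0,\tau]$ and $|\beta|,|\beta'|\le K$, then for all $t\le T$
\[
\begin{aligned}
&\E\big([u(t)-u'(t)]_p^p\,;\,\{t\le\tau\}\cap\Omega_\pi\big)\\
&\qquad\le C\,\E\int_0^\tau\big(\|\beta-\bar F_R(s,u)\|_{L^p}^p+\|\beta'-\bar F_R(s,u')\|_{L^p}^p\big)\,ds .
\end{aligned}
\]
\end{Theorem}

The proof takes up the next three subsections.

\subsection{Linearization}

Choose $N$ with $\PP(\sup_{[0,T]}|B|\ge N)\le\pi/2$, and put $K_1=K+N\|\Delta q\|$. Let $\eta>0$ be a small number, which will be fixed below in terms of $K_1$, $q$ and $\Om$ only. With $C_R$ as in Lemma \ref{tv}, choose $\delta>0$ such that
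\[
C_R\|\mathbf b^R(t,\xi,\sigma)-\mathbf b^R(t,\xi,0)\|_\CC\le\eta,\qquad|\sigma|\le\delta .
\]
Since $|\SC\beta|\le CK\rho$, we can find $\rho_*>0$ such that $|\SC\beta|,|\SC\beta'|\le\delta/2$ on $\{\rho\le\rho_*\}$. We may also require that, with probability at least $1-\pi/2$, the bound $|S(t)u_0+W_{A,1}(t)|<\delta/2$ holds on this set for all $t\le T$.

Let $\Omega_\pi$ be the event that this bound and $|B|<N$ both hold on $[0,T]$. We may assume that $\tau$ does not exceed the first time at which one of them fails. Then $|u|,|u'|\le\delta$ on $[0,\tau]\times\{\rho\le\rho_*\}$. Moreover, the fields $\psi,\psi'$ in \eqref{dec} solve heat equations with sources bounded by $K_1$. We set $D=u-u'=\psi-\psi'$ and
\[
\begin{aligned}
\mathbf a(t,\xi,\sigma)&=\big(\mathbf b^R(t,\xi,\sigma)-\mathbf b^R(t,\xi,0)\big)\,1_{\{\rho(\xi)>\rho_*\text{ or }|\sigma|\le\delta\}},\\
f(t,\xi,\sigma;x)&=\mu_\xi^{\Pi_Rx}\big(\mathbf a(t,\xi,\sigma)\big).
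\end{aligned}
\]
By Lemma \ref{tv}, $f$ is bounded, and
\begin{equation}\label{fprop}
|f(t,\xi,\sigma;x)-f(t,\xi,\sigma;x')|\le C[x-x']_p,\qquad|f|\le\eta\ \text{ if }\rho(\xi)\le\rho_* .
\end{equation}
On $[0,\tau]$, the function $\bar F_R(t,u)-\bar F_R(t,u')$ differs from $f(t,\xi,u(\xi);u)-f(t,\xi,u'(\xi);u')$ by at most $C[D]_p$.

The nonlocal argument of $f$ contains $B_t$, and so is too rough in time to be treated as a parameter. We therefore let it move together with the local argument. For $s\le t$, put $\psi^s(t)=S(t-s)\psi(s)$ and
\[
h^s(t,\xi,y)=f\Big(t,\xi,\ z(t,\xi)+q(\xi)y\ ;\ z(t)+\psi^s(t)+\Big(y-\frac{\psi^s(t,\xi)}{q(\xi)}\Big)q\Big),\qquad y\in\R .
\]
This function is $\G_s$-measurable. We write $h(t,\cdot)=h^t(t,\cdot)$, and set all these functions to zero for $t>T$. With $Y=B+\psi/q$ and $Y'=B+\psi'/q$, we have
\[
h(t,\xi,Y)=f(t,\xi,u(\xi);u),\qquad h(t,\xi,Y')=f\Big(t,\xi,u'(\xi);\,u-\frac{D(\xi)}{q(\xi)}\,q\Big).
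\]
By \eqref{fprop}, the second expression differs from $f(t,\xi,u'(\xi);u')$ by at most $C([D]_p+|D(\xi)|/\rho(\xi))$.

For $s'\le s\le t\le s'+r$, estimate \eqref{heat} gives
\[
|\psi^s(t)-\psi^{s'}(t)|\le C\min(r,e_1\sqrt r)\le Ce_1^{1-2/p}r^{1/2+1/p},
\]
and therefore
\begin{equation}\label{pred}
|h^s(t,\xi,y)-h^{s'}(t,\xi,y)|\le C\big(r^{1/2+1/p}+r/\rho(\xi)\big).
\end{equation}

Let $\varrho_\kappa$ be a standard mollifier on $\R$. We denote by $h_\kappa^s$ and $h_\kappa$ the convolutions of $h^s$ and $h$ with $\varrho_\kappa$ in the variable $y$, multiplied by $1_{\{\rho(\xi)>\kappa\}}$. Then
\[
|h_\kappa-h|(t,\xi,Y)\le C\Big(\kappa+1_{\{\rho\le\kappa\}}+\int\|\mathbf a(t,\xi,u+qy)-\mathbf a(t,\xi,u)\|_\CC\,\varrho_\kappa(y)\,dy\Big),
\]
and the same holds for $Y'$ and $u'$. By Lebesgue's differentiation theorem and Lemma \ref{occ}, these errors tend to zero in $L^p(\Omega\times[0,\tau]\times\Om)$ as $\kappa\to0$. Finally, $h_\kappa(t,\xi,Y)-h_\kappa(t,\xi,Y')=c_1D$, where
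\[
c_1(t,\xi)=\frac1{q(\xi)}\int_0^1\partial_yh_\kappa\Big(t,\xi,B_t+\frac{\psi_\theta(t,\xi)}{q(\xi)}\Big)\,d\theta,\qquad\psi_\theta=\theta\psi+(1-\theta)\psi' .
\]
Altogether, on $[0,\tau]$ we can write
\begin{equation}\label{lin}
D=\SC(cD+r_\kappa),\qquad c=c_1+c_2,\qquad|c_2|\le C\rho^{-1}1_{\{\rho>\kappa\}}1_{[0,\tau]}.
\end{equation}
Here all terms are progressively measurable, and
\begin{equation}\label{rem}
|r_\kappa|\le C[D]_p+|\beta-\bar F_R(t,u)|+|\beta'-\bar F_R(t,u')|+o_\kappa,
\end{equation}
with $o_\kappa\to0$ in $L^p(\Omega\times[0,\tau]\times\Om)$. The potential $c$ is bounded for fixed $\kappa$. All constants below are independent of $\kappa$.

\subsection{Exponential bounds along the Feynman--Kac path}

Let $X$ be a Brownian motion in $\R^d$ with generator $\Delta$, independent of $\G_\infty$ and started from $\xi\in\Om$ at time $s$. Let $\tau_\Om$ be its exit time from $\Om$, and let $\mathcal H_t$ be the usual augmentation of $\G_t\vee\sigma(X_r,\,r\le t)$. For $s\le t<\tau_\Om$ and a constant $\Lambda\ge1$, set
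\[
I(t)=\int_s^tc(r,X_r)\,dr,\qquad\Theta(t)=\int_s^t\big(\rho(X_r)^{-2}+\Lambda\big)\,dr .
\]
Fix $\theta_0\in(0,1/3]$, depending only on $d$, such that $X$ moves by $1/2$ within time $3\theta_0$ with probability at most $1/4$. For a stopping time $\vartheta\ge s$, define
\[
O(\vartheta)=\sup\big\{|I(t)-I(\vartheta)|:\ \vartheta\le t<\tau_\Om,\ \Theta(t)-\Theta(\vartheta)<\theta_0\big\},\qquad\sup\emptyset=0 .
\]

\begin{Lemma}\label{bmo}
For every $a>0$ we can choose $\eta$, and then $\Lambda$, so that $\PP(O(\vartheta)>a\,|\,\mathcal H_\vartheta)\le1/2$ for all $s$, $\xi$ and $\vartheta$.
\end{Lemma}

\begin{proof}
Since $I$ and $\Theta$ are continuous and the inequalities are strict, Fatou's lemma reduces the claim to stopping times with countably many values. By the Markov property of $X$, it is then enough to take $\vartheta=s$.

Put $\rho_0=\rho(\xi)$ and $\tau_0=3\theta_0/(\rho_0^{-2}+\Lambda)$, so that $\tau_0\le\min(\rho_0^2,1/\Lambda)$. Let $U$ be the ball with center $\xi$ and radius $\rho_0/2$. With probability at least $3/4$, the path $X$ stays in $U$ until time $s+\tau_0$, and in that case $\Theta(s+\tau_0)>\theta_0$. So it suffices to prove that
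\begin{equation}\label{goal}
\E\Big(\sup_{s\le t\le s+\tau_0}\Big|\int_s^t(1_Uc)(r,X_r)\,dr\Big|\ \Big|\ \G_s\Big)\le\frac a4 .
\end{equation}
The contribution of $c_2$ is at most $C\tau_0/\rho_0\le C\Lambda^{-1/2}$.

Let $J=[s_1,s_1+\tau_1]\subset[s,s+\tau_0]$. Let $k(t,\xi',y)$ be $\G_{s_1}$-measurable, with $\partial_yk$ bounded on $J\times U\times\R$ and continuous in $y$. We claim that
\begin{equation}\label{local}
\E\Big(\sup_{t\in J}\Big|\int_{s_1}^t\frac{1_U}{q}(X_r)\,\partial_yk\Big(r,X_r,B_r+\frac{\psi_\theta}{q}(r,X_r)\Big)dr\Big|\ \Big|\ \G_s\Big)\le C_*\frac{\sqrt{\tau_1}}{\rho_0}\,\|k\|_\infty ,
\end{equation}
where $\|k\|_\infty$ is a deterministic bound for $k$ on $J\times U\times\R$, and $C_*$ depends only on $K_1$, $q$ and $\Om$.

Indeed, the field $\tilde\psi(t)=\psi_\theta(t)-S(t-s_1)\psi_\theta(s_1)$ satisfies $|\tilde\psi|\le K_1\tau_1$ and $|\nabla\tilde\psi|\le CK_1\sqrt{\tau_1}$ on $J$. Let $\chi$ be a smooth cutoff at scale $\rho_0$, equal to $1$ on $U$ and supported in the concentric ball of radius $3\rho_0/4$. Then $\phi=\chi\tilde\psi/q$ vanishes at time $s_1$, and on $J\times\R^d$
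\[
|(\partial_t-\Delta)\phi|\le CK_1\big(\rho_0^{-1}+\sqrt{\tau_1}\,\rho_0^{-2}+\tau_1\rho_0^{-3}\big)\le CK_1/\sqrt{\tau_1}.
\]
We absorb into $k$ the factor $1_U/q$ and the $\G_{s_1}$-measurable shift $B_{s_1}+S(t-s_1)\psi_\theta(s_1)/q$. Then \eqref{local} follows from Theorem \ref{davie}, applied in the filtration $\G_{s_1+t}\vee\sigma(X_r,\,r\le s_1)$.

Now let $\tau_n=2^{-n}\tau_0$, and let $s_n(t)$ be the last point of the grid $s+\tau_n\mathbb N_0$ which does not exceed $t$. By \eqref{pred},
\[
h_\kappa=h_\kappa^s+\sum_{n\ge1}\big(h_\kappa^{s_n(t)}-h_\kappa^{s_{n-1}(t)}\big),
\]
and for fixed $\kappa$ the series of $y$-derivatives converges uniformly. We apply \eqref{local} to the first term on $[s,s+\tau_0]$, and to the $n$-th term on each of the $2^n$ intervals of the $n$-th grid. By \eqref{pred}, the series contributes at most
\[
\frac C{\rho_0}\sum_{n\ge1}2^n\sqrt{\tau_n}\Big(\tau_n^{1/2+1/p}+\frac{\tau_n}{\rho_0}\Big)
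=\frac{C\tau_0}{\rho_0}\sum_{n\ge1}\Big(\tau_n^{1/p}+\frac{\sqrt{\tau_n}}{\rho_0}\Big)\le C\Lambda^{-1/2}.
\]
By \eqref{fprop}, the first term contributes at most $C_*\eta$ if $\rho_0\le\rho_*/2$, and at most $C\rho_*^{-1}\Lambda^{-1/2}$ otherwise. We take $\eta=a/(8C_*)$, which determines $\rho_*$, and then $\Lambda$ large. This gives \eqref{goal}.
\end{proof}

\begin{Lemma}\label{expo}
For a suitable $\eta$ there is a constant $C$ such that, for all $s\le t\le T$ and $\xi\in\Om$,
\[
\E\big(e^{pI(t)}e_1(X_t)\,;\,t<\tau_\Om\ \big|\ \G_s\big)\le C .
\]
\end{Lemma}

\begin{proof}
There is $\gamma_0>0$, depending only on $\Om$, such that
\[
\Delta e_1^{1/2}=-\Big(\frac{\alpha_1}2+\frac{|\nabla e_1|^2}{4e_1^2}\Big)e_1^{1/2}\le-\gamma_0\,\rho^{-2}e_1^{1/2}.
\]
Hence $\exp(\gamma_0\int_s^t\rho(X_r)^{-2}dr)\,e_1^{1/2}(X_t)1_{\{t<\tau_\Om\}}$ is a supermartingale. Since $e_1^2\le Ce_1^{1/2}$, we get
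\begin{equation}\label{hardy}
\E\big(e^{\gamma_0\Theta(t)}e_1^2(X_t)\,;\,t<\tau_\Om\big)\le Ce^{\gamma_0\Lambda T}.
\end{equation}

We apply Lemma \ref{bmo} successively at the times when $|I-I(\vartheta)|$ first exceeds $a,2a,\dots$. This gives $\PP(O(\vartheta)>ka\,|\,\mathcal H_\vartheta)\le2^{-k}$, and so
\[
\E\big(e^{2pO(\vartheta)}\,\big|\,\mathcal H_\vartheta\big)\le\sum_{k\ge1}2^{-k}e^{2pka}\le e^{\gamma_0\theta_0/2},
\]
provided $a$ is small in terms of $p$, $\gamma_0$ and $\theta_0$. We fix such an $a$, and with it $\eta$ and $\Lambda$.

Let $\vartheta_j$ be the minimum of $\tau_\Om$ and of the time when $\Theta$ reaches $j\theta_0$. Then $O(\vartheta_j)$ is $\mathcal H_{\vartheta_{j+1}}$-measurable. If $t<\tau_\Om$ and $n\theta_0\le\Theta(t)<(n+1)\theta_0$, we have $I(t)\le\sum_{j=0}^nO(\vartheta_j)$. Therefore
\[
\E\big(e^{2pI(t)-\gamma_0\Theta(t)}\,;\,t<\tau_\Om\ \big|\ \G_s\big)\le\sum_{n\ge0}e^{-\gamma_0\theta_0n}e^{\gamma_0\theta_0(n+1)/2}<\infty .
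\]
We conclude by \eqref{hardy} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

Let $J_c(t,s)$ be the propagator of $\partial_t-\Delta-c$ with Dirichlet conditions. Its kernel from $(s,\xi)$ to $(t,\xi')$ is the kernel of $S(t-s)$, multiplied by the expectation of $e^{I(t)}$ under the bridge from $\xi$ to $\xi'$ conditioned to stay in $\Om$. H\"older's inequality gives
\[
|J_c(t,s)\varphi|^p\le(S(t-s)1)^{p-1}J_{pc}(t,s)|\varphi|^p .
\]
Hence, by \eqref{heat},
\[
\begin{aligned}
[J_c(t,s)\varphi]_p^p&\le C(t-s)^{-\frac{p-1}2}\int_\Om e_1\,J_{pc}(t,s)|\varphi|^p\,d\xi'\\
&=C(t-s)^{-\frac{p-1}2}\int_\Om|\varphi(\xi)|^p\,\E^X_{s,\xi}\big(e^{pI(t)}e_1(X_t);\,t<\tau_\Om\big)\,d\xi,
\end{aligned}
\]
where $\E^X_{s,\xi}$ integrates over $X$ only. If $\varphi$ is $\G_s$-measurable, Lemma \ref{expo} yields
\[
\big(\E\,[J_c(t,s)\varphi]_p^p\big)^{1/p}\le C(t-s)^{-1/2}\big(\E\|\varphi\|_{L^p}^p\big)^{1/p}.
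\]
By \eqref{lin}, on the event $\{t\le\tau\}$ we have $D(t)=\int_0^tJ_c(t,s)\big(r_\kappa(s)1_{\{s\le\tau\}}\big)\,ds$. Since $p>2$, the inequalities of Minkowski and H\"older give
\[
\E\big([D(t)]_p^p\,;\,t\le\tau\big)\le C\int_0^t\E\big(\|r_\kappa(s)\|_{L^p}^p\,;\,s\le\tau\big)\,ds .
\]
We insert \eqref{rem} and let $\kappa\to0$. As $[D]_p$ is bounded, Gronwall's lemma completes the proof. \qed

\begin{Remark}\label{unif}
{\em Let $u_j,u_j'$ and $\tau_j$ be as in Theorem \ref{stab}, with the same $R$ and $K$, and suppose that the right-hand side of the estimate tends to zero. Since $\pi$ is arbitrary, $u_j-u_j'\to0$ in $L^p((0,\tau_j)\times\Om)$ in probability. These differences vanish at $t=0$ and are equicontinuous in $(t,\xi)$, by the compactness of $\SC$. Hence $\sup_{t\le\tau_j}\|u_j-u_j'\|\to0$ in probability.}
\end{Remark}

\subsection{Proof of parts 1 and 3 of Theorem \ref{main}}

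For pathwise uniqueness, apply Theorem \ref{stab} to two solutions, with $\tau$ the minimum of $T$ and of the first time one of them has norm at least $R$. The right-hand side vanishes, and $R$ and $\pi$ are arbitrary.

For existence, fix $R$, and let $u_n$ be the strong solution of the equation with the Lipschitz coefficient $\bar F_{R,n}$. Its drift $\beta_n$ is bounded uniformly in $n$. By \eqref{approx} and Lemma \ref{occ}, $\beta_n-\bar F_R(\cdot,u_n)\to0$ in $L^p(\Omega\times[0,T]\times\Om)$. By Remark \ref{unif}, the sequence $u_n$ is Cauchy in probability in $C([0,T];E)$.

By \eqref{cont}, $\beta_n$ then converges in $L^p$ to a bounded field $\beta$, so that the limit $\bar u^R$ of $u_n$ has drift $\beta$. Applying \eqref{cont} once more gives $\beta=\bar F_R(\cdot,\bar u^R)$. Thus $\bar u^R$ is a strong solution on $[0,T]$ of the equation with coefficient $\bar F_R$.

By uniqueness, the processes $\bar u^R$ are consistent until their norms reach $R$, and they define $\bar u$ and $\zeta$. The construction gives the same functional of $W^1$ on every basis, so uniqueness in law follows.

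Under the conditions of part 3, let $Z=S(\cdot)u_0+W_{A,1}$ and $w=\bar u-Z$. By \eqref{erg}, $\int\|y\|^{\kappa_1}\mu^x(dy)\le C(1+\|x\|^2)$. Hence, before the lifetime,
\[
(\partial_t-\Delta)w^2\le2w\,\bar F(t,\bar u)\le C\big(1+\|w\|^2+\|Z\|^2+\|Z\|^{\kappa_2}\big).
\]
The maximum principle and Gronwall's lemma exclude explosion. \qed

\section{The averaging limit}

Fix $R>\|u_0\|$, and let $\tau_\ep=T\wedge\inf\{t:\|u_\ep(t)\|\ge R\}$. After a change of time, \eqref{mom} gives
\begin{equation}\label{vmom}
\sup_{\ep\in(0,1)}\ \sup_{t\le T}\ \E\big(\|v_\ep(t)\|^r\,;\,t\le\tau_\ep\big)<\infty,\qquad r\ge1 .
\end{equation}
So the drift of $u_\ep$ on $[0,\tau_\ep]$ is bounded in $L^p(\Omega\times[0,T]\times\Om)$, and Lemma \ref{occ} applies to $u_\ep$ uniformly in $\ep$. By the compactness of $\SC$, the laws of $u_\ep(\cdot\wedge\tau_\ep)$ are tight in $C([0,T];E)$. We set
\[
r_\ep(t)=\big(F_1(t,u_\ep,v_\ep)-\bar F_R(t,u_\ep)\big)1_{\{t\le\tau_\ep\}}.
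\]

\subsection{A time-discretization of the fast motion}

The next lemma follows Khasminskii's method \cite{Kh}, as adapted to SPDEs in \cite{CF,C09}.

\begin{Lemma}\label{khas}
As $\ep\to0$, $\sup_{t\le T}\|\SC r_\ep(t)\|\to0$ in probability.
\end{Lemma}

\begin{proof}
The fields $r_\ep$ are bounded in $L^p(\Omega\times[0,T]\times\Om)$, and $\SC$ is compact. By compactness, for every $\delta>0$ there are finitely many functions $\chi_i$ of the form $1_{[0,t]}(s)\chi(\xi)$, with $\chi\in C(\bar\Om)$, such that
\[
\sup_{t\le T}\|\SC r(t)\|\le\delta\|r\|_{L^p}+\sum_i\Big|\iint r\chi_i\,d\xi\,ds\Big|
\]
for all $r$. So it is enough to prove that $\E|\int_0^t\langle r_\ep(s),\chi\rangle\,ds|\to0$ for fixed $t$ and $\chi$.

In the definition of $r_\ep$, replace $b$ by $b_n$ and $\bar F_R$ by $\bar F_{R,n}$, leaving $u_\ep$ and $v_\ep$ unchanged. The error is at most $Ck_n(s,\xi,u_\ep)(1+\|v_\ep\|^m)$. By \eqref{vmom} and Lemma \ref{occ}, it is small in $L^1$ for large $n$, uniformly in $\ep$. We fix $n$ and consider
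\[
G(s,x,y)=\big\langle b_n(s,\cdot,x,y)-\bar F_{R,n}(s,x),\chi\big\rangle .
\]
This function is bounded and Lipschitz continuous, and it has mean zero under $\mu^x(dy)$ when $\|x\|\le R$. By \eqref{erg}, \eqref{mom} and the Markov property, for such $x$ and for $N\ge1$,
\begin{equation}\label{var}
\E\Big|\frac1N\int_0^NG(s,x,v^{x,y}(r))\,dr\Big|^2\le\frac CN\,(1+\|y\|).
\end{equation}

Let $s_k=kN\ep$. On $\{s_k<\tau_\ep\}$, let $\hat v$ solve the fast equation on $[s_k,s_{k+1}]$, starting from $v_\ep(s_k)$, with the slow component frozen at $u_\ep(s_k)$. Let $w_\ep$ be the modulus of continuity of $u_\ep(\cdot\wedge\tau_\ep)$ at scale $N\ep$. By tightness, $w_\ep\to0$ in probability. By Gronwall's lemma, $\|v_\ep-\hat v\|\le C_Nw_\ep$ up to time $s_{k+1}\wedge\tau_\ep$.

On every interval $[s_k,s_{k+1}]\subset[0,t\wedge\tau_\ep]$, we replace $G(s,u_\ep(s),v_\ep(s))$ by $G(s_k,u_\ep(s_k),\hat v(s))$. The total error, including the last incomplete interval, is at most $C_N(\ep+w_\ep\wedge1)$. We then apply \eqref{var} conditionally on $\mathcal F_{s_k}$, and use \eqref{vmom}. This gives
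\[
\limsup_{\ep\to0}\ \E\Big|\int_0^{t\wedge\tau_\ep}G(s,u_\ep(s),v_\ep(s))\,ds\Big|\le CN^{-1/2}.
\]
Since $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Conclusion}

The process $\tilde u_\ep=u_\ep-\SC r_\ep$ has the bounded drift $\bar F_R(\cdot,u_\ep)$ on $[0,\tau_\ep]$. By Lemma \ref{khas} and \eqref{cont},
\[
\lim_{\ep\to0}\E\int_0^{\tau_\ep}\|\bar F_R(t,u_\ep)-\bar F_R(t,\tilde u_\ep)\|_{L^p}^p\,dt=0 .
\]
We apply Remark \ref{unif} to $\tilde u_\ep$ and $\bar u^R$, and use Lemma \ref{khas} again. We obtain
\[
\sup_{t\le\tau_\ep}\|u_\ep(t)-\bar u^R(t)\|\to0\quad\text{in probability.}
\]
On the event $\{\zeta=\infty,\ \sup_{t\le T}\|\bar u(t)\|\le R-1\}$ we have $\bar u=\bar u^R$. If, in addition, the supremum above is less than $1$, then $\|u_\ep(\tau_\ep)\|<R$. Hence $\tau_\ep=T$ and $\zeta_\ep=\infty$. Letting $R\to\infty$ proves part 2 of Theorem \ref{main}. \qed

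\section{Examples}

\subsection{About the hypotheses}

Suppose that $Q_i$ is diagonal in the eigenbasis of $A$, as in \cite{CZ}. If its first eigenvalue is not zero, the second condition in Hypothesis \ref{h1} holds with $q_i=e_1$. The first condition holds, for example, when finitely many modes are forced, and for space-time white noise when $d=1$.

Hypothesis \ref{h2} holds for every function $b$ of polynomial growth which is continuous on $[0,T]\times\bar\Om\times\R^2$. It also allows threshold nonlinearities. For instance, all parts of Theorem \ref{main} apply in every dimension to
\[
b(\sigma,\lambda)=1_{\{\sigma>a\}}-\sigma-\lambda+\sqrt{|\sigma\lambda|},\qquad g(\sigma,\lambda)=\sigma+L\sin\lambda,
\]
where $a\ne0$ and $L$ is arbitrary, and the two noises are $e_1\,dB^1_t$ and $e_1\,dB^2_t$.

The condition on the first mode cannot be weakened to $Q_1\neq0$. On the unit disc, the eigenfunctions $J_2(jr)\cos2\theta$ vanish to second order at the center, and Theorem \ref{sharp} applies to them.

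\subsection{Proof of Theorem \ref{sharp}}

We start with the last statement. If $q\ge0$ and $q(\xi_n)/\rho(\xi_n)\to0$, let $\xi_0$ be a limit point of $\xi_n$. Then $\xi_0$ is either an interior minimum with $q(\xi_0)=0$, or a boundary point where the normal derivative vanishes. In both cases $\nabla q(\xi_0)=0$. Conversely, if $q$ and $\nabla q$ vanish at $\xi_0$, then $|q(\xi)|\le C|\xi-\xi_0|^2$, and so $\inf q/\rho=0$.

Now assume that this quadratic bound holds. By \eqref{split},
\[
|W_{A,1}(t,\xi)|\le C\big(|\xi-\xi_0|^2+t\big)\sup_{s\le t}|B_s| .
\]
Hence $|W_{A,1}|\le\mathfrak m$ up to an almost surely positive time $\tau$, where $\mathfrak m(t,\xi)=t^{2/5}(|\xi-\xi_0|^2+t)$. We define
\[
b(t,\xi,\sigma)=\min\big((\sigma-\mathfrak m(t,\xi))_+,\,1\big)^{1/5},\qquad\Gamma\psi=\SC\big(b(\cdot,W_{A,1}+\psi)\big).
\]
The map $\Gamma$ is increasing, and $0\le\Gamma\psi\le t$. So its iterates starting from $\psi=0$ increase, and those starting from $\psi=t$ decrease. Their limits $\psi^-\le\psi^+$ are adapted fixed points. Thus $u^\pm=W_{A,1}+\psi^\pm$ are strong solutions of \eqref{avg}, and $\psi^-=0$ on $[0,\tau]$.

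Let $\nu$ be the inner unit normal at $\xi_0$, or any unit vector if $\xi_0\in\Om$. Let $U_t$ be the ball with center $\xi_0+2\sqrt t\,\nu$ and radius $\sqrt t$. On $U_s$ we have $\mathfrak m(s,\cdot)\le10s^{7/5}$. For small $t$ and $s\in[t/2,3t/4]$, the convex hull of $U_s\cup U_t$ lies in $\Om$, at distance at least $\sqrt t/2$ from the boundary. By scaling, $S(t-s)1_{U_s}\ge c_0>0$ on $U_t$.

Let $\kappa\in(0,1)$, and let $t_1\le1$ be so small that the previous bound holds for $t\le t_1$ and $20\,t_1^{7/5-5/4}\le\kappa/2$. Suppose that
\begin{equation}\label{lower}
\psi(t)\ge\kappa t^{5/4}\quad\text{on }U_t,\qquad t\le\tau\wedge t_1 .
\end{equation}
Then $W_{A,1}+\psi-\mathfrak m\ge\kappa s^{5/4}/2$ on $U_s$ for $s\le\tau\wedge t_1$. Hence $\Gamma\psi(t)\ge c_1\kappa^{1/5}t^{5/4}$ on $U_t$ for $t\le\tau\wedge t_1$, with $c_1$ independent of $\kappa$. For small $\kappa$, the property \eqref{lower} is therefore preserved by $\Gamma$. It holds for $\psi=t$, and so it holds for $\psi^+$.

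Thus $u^-\le u^+$ and $u^-\ne u^+$ almost surely, and their laws are different. Since $b$ does not depend on the fast variable, each of $u^\pm$ is the slow component of a solution of \eqref{sys} for every $\ep$. Alternating between them gives a family that does not converge in law. \qed

\appendix
\section{A Davie-type estimate along the Feynman--Kac path}

Let $B$ be a real Brownian motion with respect to a filtration $\{\G_t\}$, with $B_0=0$. Let $X$ be a Brownian motion in $\R^d$ with generator $\Delta$, such that $X_0$ is $\G_0$-measurable and $X-X_0$ is independent of $\G_\infty$.

\begin{Theorem}\label{davie}
Let $\tau,K>0$. Let $\phi$ be the bounded solution of $(\partial_t-\Delta)\phi=\beta$, $\phi(0)=0$, on $[0,\tau]\times\R^d$, where $\beta$ is progressively measurable and $|\beta|\le K/\sqrt\tau$. Let $h(t,\xi,y)$ be a bounded $\G_0$-measurable random Borel function, with $\partial_yh$ bounded and continuous in $y$. Then
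\[
\E\Big(\sup_{t\le\tau}\Big|\int_0^t\partial_yh\big(r,X_r,B_r+\phi(r,X_r)\big)\,dr\Big|\ \Big|\ \G_0\Big)\le C\sqrt\tau\,\|h\|_\infty ,
\]
where $C$ depends only on $K$ and $d$.
\end{Theorem}

For $\phi=0$ this follows from the basic estimate of \cite{Davie}. In general, $\phi(r,X_r)$ depends on $B$ and is as rough as a Brownian path, so it cannot be removed by Girsanov's theorem.

\begin{proof}
By parabolic scaling we take $\tau=1$. We work conditionally on $\G_0$, so that $h$ is deterministic, and we may take $X_0=0$.

\emph{Step 1: reductions.} We have $|\phi|+|\nabla\phi|\le CK$. For an integer $R\ge1$, consider the event $\{R-1\le\sup_{[0,1]}(|X|+|B|)<R\}$. On this event the integral does not change if we multiply $\phi$ and $h$ by smooth cutoffs supported in $\{|\xi|\le R+1\}$ and $\{|\xi|,|y|\le R+K+1\}$, respectively. The new $\phi$ has a source bounded by $CK$.

These events have Gaussian tails in $R$. By the Cauchy--Schwarz inequality, it is therefore enough to bound the $L^2(\Omega)$-norm of the supremum, for the truncated data, by $C_R\|h\|_\infty$. Here and below, $C_R$ grows at most polynomially in $R$. After mollifying $\phi$ in $\xi$, which preserves all bounds, we may assume that it is smooth in $\xi$. Put
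\[
\gamma=(\partial_t+\Delta)\phi,\qquad N=|\gamma|+|\nabla^2\phi| .
\]
By the parabolic Calder\'on--Zygmund estimate, $\|N\|_{L^r([0,1]\times\R^d)}\le C_R$ pathwise, for every $r\in(1,\infty)$. As $X$ is independent of $N$, H\"older's inequality with the Gaussian density gives
\begin{equation}\label{N4}
\E\int_0^1N(t,X_t)^4\,dt\le C_R .
\end{equation}

\emph{Step 2: an It\^o formula.} Set $Y_t=B_t+\phi(t,X_t)$, $Z_t=(X_t,Y_t)$ and $P_t=\nabla\phi(t,X_t)$. Then $|P_t|\le K'$, with $K'$ depending only on $K$ and $d$, and
\[
dY=dB+P\cdot dX+\gamma\,dt,\qquad dP=\nabla^2\phi\,dX+\nabla\gamma\,dt .
\]
For a parameter $\mathsf p\in\R^d$, consider the operator in the variable $z=(\xi,y)$
\[
\mathcal L_{\mathsf p}=\Delta_\xi+2\,\mathsf p\cdot\nabla_\xi\partial_y+\big(|\mathsf p|^2+\tfrac12\big)\partial_y^2 .
\]
It is uniformly elliptic for $|\mathsf p|\le K'$. For a smooth function $V(t,z,\mathsf p)$ with bounded derivatives, define
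\[
|V|_*=\sup\big(|V|+|\nabla_{\mathsf p}V|+|\nabla_{\mathsf p}^2V|\big),\qquad V^\sharp(t,z)=\sup_{\mathsf p}\big(|\nabla_zV|+|\nabla_z\nabla_{\mathsf p}V|\big),
\]
where all suprema are restricted to $|\mathsf p|\le K'$. We claim that
\begin{equation}\label{ito}
\begin{aligned}
&\Big\|\sup_{t\le1}\Big|\int_0^t(\partial_t+\mathcal L_{P_r})V(r,Z_r,P_r)\,dr\Big|\Big\|_{L^2(\Omega)}\\
&\qquad\le C_R\Big(|V|_*+\Big(\E\int_0^1V^\sharp(r,Z_r)^4dr\Big)^{1/4}\Big).
\end{aligned}
\end{equation}
It\^o's formula gives
\[
dV(t,Z_t,P_t)=\big((\partial_t+\mathcal L_{P_t})V+\nabla_{\mathsf p}V\cdot\nabla\gamma+\mathcal R\big)\,dt+d\mathcal M_t,
\]
where
\[
\begin{aligned}
\mathcal R&=\gamma\,\partial_yV+2\sum_{i,j}\partial_{ij}\phi\,(\partial_{\xi_i}+P_i\partial_y)\partial_{\mathsf p_j}V+\operatorname{Tr}\big((\nabla^2\phi)^2\,\nabla_{\mathsf p}^2V\big),\\
d\mathcal M&=\partial_yV\,dB+\big(\nabla_\xi V+P\,\partial_yV+\nabla^2\phi\,\nabla_{\mathsf p}V\big)\cdot dX .
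\end{aligned}
\]
We have $|\mathcal R|\le C(NV^\sharp+N^2|V|_*)$, and the integrands in $\mathcal M$ are bounded by $C(V^\sharp+N|V|_*)$. By \eqref{N4} and the inequalities of Doob and Cauchy--Schwarz, both terms are controlled by the right-hand side of \eqref{ito}.

The term containing $\nabla\gamma$ involves three derivatives of $\phi$, and we integrate it by parts. Let
\[
a(t,\xi)=\gamma(t,\xi)\,(\nabla_{\mathsf p}V)\big(t,\xi,B_t+\phi(t,\xi),\nabla\phi(t,\xi)\big).
\]
Then $\nabla_{\mathsf p}V\cdot\nabla\gamma$ differs from $\operatorname{div}a\,(t,X_t)$ by at most $C(NV^\sharp+N^2|V|_*)$. Moreover, $\|a\|_{L^r}\le C_R|V|_*$ pathwise. Fix $r>d+2$ and set
\[
G(t)=\int_t^1e^{(s-t)\Delta}\operatorname{div}a(s)\,ds .
\]
By H\"older's inequality and the Calder\'on--Zygmund estimate, $\|G\|_\infty+\|\nabla G\|_{L^r}\le C\|a\|_{L^r}$. Conditionally on $\G_\infty$, the function $G$ is deterministic and $X$ is a Brownian motion. Therefore
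\[
\int_0^t\operatorname{div}a\,(s,X_s)\,ds=G(0,0)-G(t,X_t)+\int_0^t\nabla G(s,X_s)\cdot dX_s .
\]
The supremum of the right-hand side has $L^2(\Omega)$-norm at most $C_R|V|_*$. This proves \eqref{ito}.

\emph{Step 3: the auxiliary equation.} Let $f$ be smooth and compactly supported on $[0,1]\times\R^{d+1}$, and let $U(\cdot,\mathsf p)$ solve
\[
(\partial_t+\mathcal L_{\mathsf p})U=-f,\qquad U(1,\cdot,\mathsf p)=0 .
\]
We differentiate this equation in $\mathsf p$ and apply the Calder\'on--Zygmund estimate repeatedly. For $|\mathsf p|\le K'$ and $1<r<\infty$, we obtain
\begin{equation}\label{cz}
\sum_{j\le3}\|\nabla_{\mathsf p}^jU(\cdot,\mathsf p)\|_{W^{1,2}_r}\le C\|f\|_{L^r}.
\end{equation}
If $r>d+3$, the parabolic Sobolev embedding shows that $\nabla_{\mathsf p}^jU$ and $\nabla_z\nabla_{\mathsf p}^jU$ are bounded by $C\|f\|_{L^r}$.

We first apply \eqref{ito} to $V=U$, with $r=r_0:=d+4$. This gives the Krylov-type estimate
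\begin{equation}\label{kry}
\E\int_0^1f(t,Z_t)\,dt\le C_R\|f\|_{L^{r_0}}.
\end{equation}
By duality, it extends to all Borel functions $f\ge0$.

Next we apply \eqref{ito} to $V=\partial_yU$, with $r=4r_0$. Here $|V|_*\le C\|f\|_{L^r}$. Moreover, $\|V^\sharp\|_{L^r}\le C\|f\|_{L^r}$, by \eqref{cz} and the embedding $W^{1,r}\subset L^\infty$ in the variable $\mathsf p$. Using \eqref{kry} for $(V^\sharp)^4$, we get
\[
\Big\|\sup_{t\le1}\Big|\int_0^t\partial_yf(s,Z_s)\,ds\Big|\Big\|_{L^2(\Omega)}\le C_R\|f\|_{L^{4r_0}}.
\]
Finally, let $f$ run through mollifications of $h$. Their $y$-derivatives converge to $\partial_yh$ in $L^{r_0}$, so \eqref{kry} and Fatou's lemma allow us to pass to the limit. Since $\|h\|_{L^{4r_0}}\le C_R\|h\|_\infty$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABOS} D.~Addona, D.~Bignamini, C.~Orrieri, L.~Scarpa, \emph{Pathwise uniqueness by noise for singular stochastic PDEs}, arXiv:2512.17736.

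\bibitem{ABGS} L.~Anzeletti, O.~Butkovsky, M.~Gerencs\'er, A.~Shaposhnikov, \emph{Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift}, arXiv:2512.25003.

\bibitem{ABLM} S.~Athreya, O.~Butkovsky, K.~L\^e, L.~Mytnik, \emph{Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{BOS} F.~Bertacco, C.~Orrieri, L.~Scarpa, \emph{Weak uniqueness by noise for singular stochastic PDEs}, arXiv:2308.01642.

\bibitem{BS} O.~Butkovsky, M.~Scheutzow, \emph{Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting}, Comm. Math. Phys. 379 (2020).

\bibitem{CH} R.~Catellier, F.~A.~Harang, \emph{Pathwise regularization of the stochastic heat equation with multiplicative noise through irregular perturbation}, Ann. Inst. H. Poincar\'e Probab. Statist. 59 (2023).

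\bibitem{C09} S.~Cerrai, \emph{A Khasminskii type averaging principle for stochastic reaction-diffusion equations}, Ann. Appl. Probab. 19 (2009).

\bibitem{C11} S.~Cerrai, \emph{Averaging principle for systems of reaction-diffusion equations with polynomial nonlinearities perturbed by multiplicative noise}, SIAM J. Math. Anal. 43 (2011).

\bibitem{CF} S.~Cerrai, M.~Freidlin, \emph{Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields 144 (2009).

\bibitem{CZ} S.~Cerrai, Y.~Zhu, \emph{Averaging principle for slow-fast systems of stochastic PDEs with rough coefficients}, arXiv:2212.14552.

\bibitem{DFPR} G.~Da Prato, F.~Flandoli, E.~Priola, M.~R\"ockner, \emph{Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift}, Ann. Probab. 41 (2013).

\bibitem{Davie} A.~M.~Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007).

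\bibitem{Dav} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli, E.~Priola, \emph{Well-posedness of the transport equation by stochastic perturbation}, Invent. Math. 180 (2010).

\bibitem{FP} N.~Fournier, J.~Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli 16 (2010).

\bibitem{GP} I.~Gy\"ongy, E.~Pardoux, \emph{On the regularization effect of space-time white noise on quasi-linear parabolic partial differential equations}, Probab. Theory Related Fields 97 (1993).

\bibitem{Kh} R.~Z.~Khasminskii, \emph{On the principle of averaging the It\^o's stochastic differential equations}, Kybernetika 4 (1968).

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LeSSL} K.~L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020).

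\bibitem{LeJN} K.~L\^e, \emph{Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation}, arXiv:2210.15736.

\bibitem{RXY} M.~R\"ockner, L.~Xie, L.~Yang, \emph{Asymptotic behavior of multiscale stochastic partial differential equations}, arXiv:2010.14897.

\bibitem{SXX} X.~Sun, L.~Xie, Y.~Xie, \emph{Averaging principle for slow-fast stochastic partial differential equations with H\"older continuous coefficients}, arXiv:1910.03360.

\bibitem{Zv} A.~K.~Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR-Sb. 22 (1974).

\end{thebibliography}
\end{document}
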